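\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{claim}{Claim}

\newcommand{\FP}{\mathbb{P}}
\newcommand{\FQ}{\mathbb{Q}}
\newcommand{\FS}{\mathbb{S}}
\newcommand{\FT}{\mathbb{T}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}

\title{A short construction of a model in which\\
Boolean algebras have large irredundant subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Starting from GCH and six supercompact cardinals, Cummings and Shelah built a
model in which each infinite Boolean algebra $B$ contains an irredundant set
$A$ with $2^{|A|}=2^{|B|}$. Their argument modifies the Foreman--Woodin proof
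that GCH can fail everywhere, and refers to that proof for the analysis of the
main forcing.

We give a direct and self-contained proof from two supercompact cardinals.
The main tool is a Radin forcing whose constraints are open sets taken from a
single filter. Cohen forcing can be interleaved in it at almost no cost, and
neither supercompact Radin forcing nor a projection is needed.
\end{abstract}

\section{Definitions and background}

We begin by fixing terminology and listing the results that will be quoted.

\begin{definition}
An {\bf algebra} is a set with a family of finitary operations. A subset $X$
is {\bf free} if no $x\in X$ belongs to the subalgebra generated by
$X\setminus\{x\}$. A free subset of a Boolean algebra is called
{\bf irredundant}.
\end{definition}

The first fact is due to McKenzie (see \cite{Kop}). We count $\omega$ as a
strong limit cardinal.

\begin{fact}\label{mckenzie}
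A Boolean algebra $B$ whose size is at least the strong limit cardinal $\mu$
has an irredundant subset of size $\mu$.
\end{fact}

\begin{proof}
Let $X$ be a maximal irredundant set. The subalgebra $\langle X\rangle$ is
dense in $B$. For suppose that $b\ne0$ has no nonzero element of
$\langle X\rangle$ below it. Then $b\notin\langle X\rangle$, so by maximality
some $x\in X$ is generated by $b$ and $X\setminus\{x\}$. Outside $b$, this $x$
agrees with some $y\in\langle X\setminus\{x\}\rangle$. So
$x\mathbin{\triangle}y\le b$ and hence $x=y$, a contradiction. By density
$\mu\le|B|\le2^{|\langle X\rangle|}$, and therefore $|X|\ge\mu$.
\end{proof}

In forcing, smaller conditions are stronger, and ``$\nu$-closed'' refers to
sequences of length less than $\nu$. We write $\Add(\mu,\beta)$ for the poset
adding $\beta$ Cohen subsets of $\mu$. We use the textbook material on large
cardinals, Easton support iterations and lifting embeddings found in
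\cite{Cu,Jech}, and in particular the next two facts.

\begin{fact}[Laver \cite{Laver}]\label{laver}
If $\eta<\kappa$ and $\kappa$ is supercompact, then after some $\eta$-directed
closed forcing of size $\kappa$, the cardinal $\kappa$ is supercompact and
stays so in all $\kappa$-directed closed extensions. (The closure comes from
starting Laver's iteration above $\eta$.)
\end{fact}

\begin{fact}[Easton's lemma]\label{easton}
If $H\times K$ is generic for the product of a $\mu^+$-c.c.\ poset and a
$\mu^+$-closed poset, then all subsets of $\mu$ in $V[H][K]$ belong to $V[H]$.
\end{fact}

\section{Rich cardinals}

The property $Pr$, and the arguments about it in this section, are taken from
\cite{CS}.

\begin{definition}
$Pr(\nu)$ says that every algebra of size $\nu$ with fewer than $\nu$
operations has a free subset of size $\nu$. We call $\nu$ {\bf rich} if $\nu$
is weakly inaccessible, $2^{<\nu}=\nu$, and $Pr(\nu)$ holds.
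\end{definition}

Note that transitive models of ZFC with the same subsets of $\beta$ agree, for
$\theta<\nu\le\beta$, on whether $\nu$ is rich and on whether $2^\theta=\nu$.

\begin{fact}\label{measurable}
Measurable cardinals are rich.
\end{fact}

\begin{proof}
An algebra on a measurable $\nu$ with fewer than $\nu$ operations has a set
$X$ of order indiscernibles of type $\nu$. Suppose that $x=t(\vec y)$ for a
term $t$, where $x\in X$ and $\vec y$ comes from $X\setminus\{x\}$. The same
equation then holds for all tuples from $X$ ordered like $(x,\vec y)$. This is
absurd, since there are two such tuples differing only in the place of $x$.
\end{proof}

\begin{fact}\label{cc}
If $\nu$ is rich and $\omega\le\delta<\nu$, then $\nu$ stays rich after any
$\delta^+$-c.c.\ forcing of size at most $\nu$.
\end{fact}

\begin{proof}
The chain condition keeps $\nu$ weakly inaccessible, and counting names with
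$\nu^{<\nu}=\nu$ shows that $2^{<\nu}=\nu$ is preserved. Each new operation on
$\nu$ is covered by $\delta$ old ones, in the sense that at every argument it
agrees with one of them. So a new family of fewer than $\nu$ operations is
covered by an old family of fewer than $\nu$ operations. A set free for the
old family is free for the new one.
\end{proof}

\section{Finding irredundant subsets}

The following principle, a restatement of the one in \cite{CS}, turns our
problem into a problem about the continuum function.

\begin{definition}
The principle $(*)$ says that $2^\theta$ is rich for every infinite cardinal
$\theta$.
\end{definition}

\begin{theorem}[\cite{CS}]\label{star}
Under $(*)$, each infinite Boolean algebra $B$ contains an irredundant set $A$
with $2^{|A|}=2^{|B|}$.
\end{theorem}

\begin{proof}
Let $\mu\le|B|$ be least with $2^\mu=2^{|B|}$. We need an irredundant set of
size $\mu$. If $\mu$ is strong limit, use Fact \ref{mckenzie}. Otherwise
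$\mu\le2^\theta$ for some infinite $\theta<\mu$. If $\mu<2^\theta$, then the
richness of $2^\theta$ gives $2^\mu=2^\theta$, against the choice of $\mu$.
So $\mu=2^\theta$, and we apply $Pr(\mu)$ to a subalgebra of size $\mu$.
\end{proof}

\section{How the model is built}\label{plan}

The overall plan is that of Foreman and Woodin \cite{FW}. A version of Radin
forcing \cite{Radin} adds a club in a large cardinal $\kappa$. Each point
$\alpha$ of the club already has a large power set, and Cohen forcing raises
the power of a cardinal above $\alpha$ to the next point. Finally the universe
is cut off at $\kappa$. Cummings and Shelah \cite{CS} saw that $Pr$ can be
preserved if the Cohen forcing is computed in an inner model, and we keep this
idea too.

The forcing of \cite{FW} is obtained as a projection of a supercompact Radin
forcing. Its constraints come from ultrafilters on Boolean algebras, built
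along with a sequence of measures (see \cite{CDM} for the case of one
measure). The construction asks for highly closed interleaved posets. In
\cite{CS} they act at $\beth_5(\alpha)$, and five cardinals above $\kappa$
have to be prepared.

We make two changes. First, we ask only that $2^\alpha$ dense sets can be met
by a decreasing \emph{sequence}. Cohen forcing at $2^\alpha$ itself has this
property, even when computed in one fixed inner model, so one auxiliary
cardinal is enough. Second, we replace the sequences of measures and
ultrafilters by one filter of open sets, subject to three axioms from which
the Prikry lemma follows directly.

Both changes have precedents. The decreasing sequences are close to the
``gurus'' which Jirattikansakul, Oren and Rinot \cite{JOR} use instead of
guiding generics. Prikry forcing with ultrafilters containing all dense open
sets is studied by Benhamou, Gitik and Hayut \cite{BGH}. Our third axiom is
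extracted from the usual proof of the Prikry lemma for Radin forcing, and we
keep $\kappa$ regular by a form of weak repeat point; for these see
\cite{Gitik,Mitchell,Radin}.

Here is all that we need from the ground model $V$. There is a cardinal
$\kappa$, a set $E\subseteq\kappa$ of measurable cardinals, and a sequence of
posets $\langle\FQ_\alpha:\alpha\in E\rangle$. Each
$\FQ_\alpha\subseteq V_\kappa$ contains $\emptyset$ and is ordered by reverse
inclusion. We put $\FQ_{\alpha,\beta}=\FQ_\alpha\cap V_\beta$, and require the
following, where $\alpha<\beta$ range over $E\cup\{\kappa\}$.
\begin{enumerate}
\item[R1.] There is an elementary $j:V\to M$ with critical point $\kappa$,
such that $M$ is closed under $2^\kappa$-sequences and $\kappa\in j(E)$.
\item[R2.] Given $q\in\FQ_{\alpha,\beta}$ and at most $2^\alpha$ dense open
subsets of $\FQ_{\alpha,\beta}$, some (weakly) decreasing sequence
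$\langle q_\zeta:\zeta<2^\alpha\rangle$ below $q$ meets them all.
\item[R3.] $\FQ_{\alpha,\beta}$ forces that $2^\theta$ is rich and at most
$\beta$, for all cardinals $\theta\in[\alpha,\beta)$.
\end{enumerate}

\section{Preparing the ground model}\label{prep}

In this section we obtain R1--R3 from two supercompact cardinals
$\kappa<\kappa'$.

\subsection{Step One}

Call $\mu$ {\bf robust} if it is inaccessible and $\Add(\mu,1)$ forces
$Pr(\mu)$. This depends only on $H(\mu^+)$.

Apply Fact \ref{laver} to $\kappa$. This small forcing leaves $\kappa'$
supercompact. Then apply it to $\kappa'$ with $\eta=\kappa$, and call the
resulting model $V_0$. In $V_0$, $\kappa$ is supercompact, and $\kappa'$ is
robust by Fact \ref{measurable}. For $\gamma\le\kappa$ let $\gamma^*$ be the
least robust cardinal of $V_0$ above $\gamma$. Reflecting $\kappa'$ by a
$\kappa'$-supercompactness embedding shows that $\gamma^*<\kappa$ for all
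$\gamma<\kappa$.

\subsection{Step Two}

Call $\alpha\le\kappa$ {\bf active} if it is Mahlo in $V_0$ and closed under
$\gamma\mapsto\gamma^*$. Let $\FS\in V_0$ be the Easton support iteration of
length $\kappa+1$ which forces with $\Add(\alpha,\alpha^*)$ at each active
$\alpha$. For such $\alpha$, the initial segment $\FS_{\alpha+1}$ is
$\alpha^+$-c.c., has size $\alpha^*$, and forces $2^\alpha=\alpha^*$. The
remainder is forced to be $(\alpha^*)^+$-closed, as no cardinal in
$(\alpha,\alpha^*]$ is active.

Let $V=V_0[g]$ be an extension by $\FS$. Let $E$ be the set of active
$\alpha<\kappa$ which are measurable in $V$, and let
\[
\FQ_\alpha=\{q\in V_0: q\text{ is a partial function from $\kappa$ to $2$ and }
|q|<\alpha^*\}.
\]

\begin{lemma}
R1 holds in $V$.
\end{lemma}

\begin{proof}
This is Silver's master condition argument. In $V_0$ let $\lambda=\kappa^*$ and
$\chi=2^\lambda$, and let $i:V_0\to N$ witness that $\kappa$ is
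$\chi$-supercompact. Since $N$ computes robustness correctly up to $\lambda$,
\[
i(\FS)=\FS*\FT*\Add(i(\kappa),i(\lambda)).
\]
The first active cardinal of $N$ above $\kappa$ exceeds $\lambda$, and hence
$\chi$. Also $N[g]$ is closed under $\chi$-sequences in $V$. So the part of
$i(\FS)$ after $\FS$ is $\chi^+$-closed in $V$.

Forcing over $V$ with $\FT$ lets us lift $i$ to $V_0[g\res\kappa]$. The union
of the pointwise image of the generic at stage $\kappa$ has size
$\lambda<i(\kappa)$, and can be computed from $g$ and $i\res\lambda\in N$. It
is therefore a condition in the last factor, and forcing below it lets us lift
$i$ to $V$. Now
\[
\{Y\in V:Y\subseteq\mathcal P_\kappa(\lambda),\ i[\lambda]\in i(Y)\}
\]
is a subset of a set of size $\chi$ in $V$. By closure it belongs to $V$,
where it is a normal fine measure.

Let $j:V\to M$ be its ultrapower. Since $2^\kappa=\lambda$, the model $M$ is
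closed under $2^\kappa$-sequences, and so $\kappa$ is measurable in $M$. The
set $E$ contains all measurable members of the club of closure points of
$\gamma\mapsto\gamma^*$. Hence $\kappa\in j(E)$.
\end{proof}

\begin{lemma}
R2 and R3 hold in $V$.
\end{lemma}

\begin{proof}
Fix $\alpha<\beta$ in $E\cup\{\kappa\}$, and let $\mu=\alpha^*<\beta$. The poset
$\FQ=\FQ_{\alpha,\beta}$ is $\Add(\mu,\beta)$ as computed in $V_0$. Write
$V=V_1[K]$, where $V_1$ is the extension of $V_0$ by $\FS_{\alpha+1}$ and $K$
is generic for a $\mu^+$-closed poset of $V_1$. Both $V_1$ and $V$ satisfy
$2^\alpha=\mu=\mu^{<\mu}$, so in both $\FQ$ is $\mu^+$-c.c.\ by the
$\Delta$-system lemma.

For R2, let $\langle D_\zeta:\zeta<\mu\rangle$ be dense open sets. Replace each
by the downward closure of a maximal antichain inside it. These antichains have
size at most $\mu$, so the sequence now lies in $V_1$. Fix in $V_0$ a sequence
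of $\FS_{\alpha+1}$-names $\dot D_\zeta$ for these sets, each forced to be dense
open, and let
\[
D'_\zeta=\{r\in\FQ:\ \Vdash r\in\dot D_\zeta\}\subseteq D_\zeta .
\]
This set is dense. Indeed, below any condition we can build in $V_0$ a
decreasing sequence of $r_\xi\in\FQ$, together with an antichain of
$p_\xi\in\FS_{\alpha+1}$ such that $p_\xi\Vdash r_\xi\in\dot D_\zeta$, until the
antichain is maximal. This takes fewer than $\alpha^+$ steps, and
$\bigcup_\xi r_\xi\in D'_\zeta$. Since $\FQ$ is $\mu$-closed in $V_0$, we can
now choose there a decreasing sequence of $q_\zeta\in D'_\zeta$ below the given
$q$.

For R3, let $H$ be $\FQ$-generic over $V$. In $V_0[H]$ the cardinal $\mu$ is
inaccessible. Each algebra on $\mu$ with fewer than $\mu$ operations in that
model depends on only $\mu$ coordinates of $H$, so it lies in an intermediate
extension of $V_0$ by $\Add(\mu,1)$. As $\mu$ is robust, it follows that $\mu$
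is rich in $V_0[H]$. The poset $\FS_{\alpha+1}$ is still $\alpha^+$-c.c.\ there,
since no $\alpha^+$-sequences were added. So $\mu$ is rich in $V_1[H]$ by Fact
\ref{cc}, and in $V[H]=V_1[H][K]$ by Fact \ref{easton}. Next, $\beta$ is
measurable in $V$, so it is rich in $V[H]$ by Facts \ref{measurable} and
\ref{cc}. Finally $2^\alpha\ge\mu$ and $2^\mu\ge\beta$ in $V[H]$. Hence
$2^\theta=\mu$ for $\theta\in[\alpha,\mu)$, and $2^\theta=\beta$ for
$\theta\in[\mu,\beta)$.
\end{proof}

\section{The Radin forcing}

From now on we work in $V$ and use only R1--R3.

\subsection{Nodes}

By recursion on $\alpha\in E\cup\{\kappa\}$ we define the \emph{nodes} at
$\alpha$. They have the form $u=(\kappa_u,F_u)$ with $\kappa_u=\alpha$. Suppose
that the nodes below $\alpha$ are known, and let
\[
X_\alpha=\{(v,q):v\text{ is a node},\ \kappa_v<\alpha,\
q\in\FQ_{\kappa_v,\alpha}\}\subseteq V_\alpha .
\]
A {\bf block} below $\alpha$ is a triple $(v,B,q)$ with $(v,q)\in X_\alpha$ and
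$B\in F_v$. We call $(v,q)$ its {\bf pair} and $B$ its {\bf constraint}. A set
of pairs or of blocks is {\bf open} if it is closed under strengthening $q$ in
$\FQ_{\kappa_v,\alpha}$.

A {\bf filter} at $\alpha$ is a nonempty family $F$ of open subsets of
$X_\alpha$, closed under open supersets and under intersections of fewer than
$\alpha$ sets. We allow $\emptyset\in F$. A set is {\bf $F$-positive} if it meets
every member of $F$. For $A\subseteq X_\alpha$ put $A\res v=A\cap V_{\kappa_v}$,
and define two open sets
\[
A^\circ=\{(v,q)\in X_\alpha:A\res v\in F_v\},\qquad
A^+=\{(v,q)\in X_\alpha:A\res v\text{ is $F_v$-positive}\}.
\]

\begin{definition}
A {\bf node} at $\alpha$ is a pair $(\alpha,F)$, where $F$ is a filter at
$\alpha$ with the following properties.
\begin{enumerate}
\item[N1.] $F$ contains $\{(v,q)\in X_\alpha:\kappa_v>\gamma\}$ for each
$\gamma<\alpha$. If $A_s\in F$ for all $s$ in a set $I\subseteq V_\alpha$, then
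$F$ contains the diagonal intersection
\[
\triangle_sA_s=\{(v,q)\in X_\alpha:(v,q)\in A_s\text{ for all }
s\in I\cap V_{\kappa_v}\}.
\]
\item[N2.] If $A\in F$ then $A^\circ\in F$.
\item[N3.] Let $Z$ be an open set of blocks below $\alpha$ whose pairs form an
$F$-positive set. Then there is an open $B\subseteq X_\alpha$ such that
$T=\{(v,q):(v,B\res v,q)\in Z\}$ is $F$-positive and $B\cup T\cup T^+\in F$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{top}
There is a node $u$ at $\kappa$ such that for every $A\in F_u$ there is $q$ with
$(u,q)\in j(A)$. In particular $\emptyset\notin F_u$.
\end{lemma}

\begin{proof}
We have $j(E)\cap(\kappa+1)=E\cup\{\kappa\}$, and $j(A)\cap V_\kappa=A$ for every
$A\subseteq V_\kappa$, including the posets $\FQ_\alpha$. By the closure of $M$,
it follows that $V$ and $M$ have the same nodes at and below $\kappa$.

For open $A\subseteq X_\kappa$, let $A^\perp$ be the open set of those
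$(v,q)\in X_\kappa$ for which no $q'\le q$ has $(v,q')\in A$. Let $u$ be any
node at $\kappa$. Each set
\[
\{q\in j(\FQ)_\kappa:(u,q)\in j(A\cup A^\perp)\}
\]
is dense open in $j(\FQ)_\kappa$, and in $M$ these sets form a family of size at
most $2^\kappa$. Use R2 in $M$ to fix a decreasing sequence
$\langle q_\zeta:\zeta<2^\kappa\rangle$ meeting them all, and put
\[
U(u)=\{A\subseteq X_\kappa\text{ open}:(u,q_\zeta)\in j(A)
\text{ for all large }\zeta\}.
\]
Since $\cf(2^\kappa)>\kappa$, this is a filter satisfying N1. It omits
$\emptyset$, and it contains $A$ or $A^\perp$ for each open $A$. Moreover
\begin{equation}\label{reflect}
A\in F_u\ \Longrightarrow\ A^\circ\in U(u),\qquad
A\text{ is $F_u$-positive}\ \Longrightarrow\ A^+\in U(u).
\end{equation}

Define $u_\xi=(\kappa,F_\xi)$ by recursion: $F_\xi$ consists of the open sets
which belong to $U(u_\eta)$ for all $\eta<\xi$. We check by induction that
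$u_\xi$ is a node. Clearly $F_\xi$ is a filter satisfying N1. Since
$F_\xi\subseteq F_\eta$ for $\eta<\xi$, N2 follows from (\ref{reflect}).

For N3, let $Y$ be the set of pairs of blocks in $Z$. It is open and
$F_\xi$-positive, so $Y^\perp\notin F_\xi$, and hence $Y\in U(u_\eta)$ for some
$\eta<\xi$. Thus $(u_\eta,B,q_\zeta)\in j(Z)$ for some $B\in F_\eta$ and some
term $q_\zeta$ of the sequence fixed for $u_\eta$. Define $T$ from this $B$.
Then $T$ is open, and $T\in U(u_\eta)$ because $j(B)\cap V_\kappa=B$. For
$\eta<\rho\le\xi$ we have $F_\rho\subseteq U(u_\eta)$, so $T$ is
$F_\rho$-positive. Therefore $U(u_\rho)$ contains $B$ if $\rho<\eta$, contains
$T$ if $\rho=\eta$, and contains $T^+$ if $\eta<\rho<\xi$. So
$B\cup T\cup T^+\in F_\xi$.

The sets $F_\xi$ decrease, so $F_\xi=F_{\xi+1}$ for some $\xi$. Then
$F_\xi\subseteq U(u_\xi)$, and $u=u_\xi$ is as required.
\end{proof}

\subsection{Conditions}

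A {\bf stem} is a finite sequence of blocks $(v_i,B_i,q_i)$ in which each block
other than the last belongs to $V_{\kappa_{v_{i+1}}}$.

\begin{definition}
For any node $u$, the conditions of $\FP_u$ are the pairs $(s,A)$, where
$s\in V_{\kappa_u}$ is a stem and $A\in F_u$. We regard $u$ as the last node of
the condition, with constraint $A$. We let $(s',A')\le(s,A)$ if
\begin{enumerate}
\item $A'\subseteq A$;
\item for each block $(v,B,q)$ of $s$ there is a block $(v,B',q')$ of $s'$ with
$B'\subseteq B$ and $q'\le q$;
\item each other block $(w,D,r)$ of $s'$ has $(w,r)\in B$ and $D\subseteq B$,
where $B$ is the constraint in $(s,A)$ of the first node of $(s,A)$ above $w$.
\end{enumerate}
\end{definition}

The ordering is transitive because constraints are open. We say that a node or
block is {\bf above $s$} if it lies above all nodes of $s$.

Conditions with equal stems are compatible. So $\FP_u$, which has size at most
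$2^{\kappa_u}$, is the union of at most $\kappa_u$ sets of pairwise compatible
conditions.

If the stem of $p$ begins with $s\cat(v,B,q)$, put $p\res v=(s,B)\in\FP_v$. This
map preserves order, and replacing $p\res v$ by any extension of it gives an
extension of $p$. So if $v$ occurs in a member of a generic $G\subseteq\FP_u$,
then $G$ induces a $\FP_v$-generic filter $G\res v$. We put $G\res u=G$.

\begin{lemma}\label{add}
Let $w$ be a node of $p\in\FP_u$ and let $Y$ be $F_w$-positive. Then $p$ can be
extended by inserting, immediately before $w$, a block whose pair $(v,q)$ is in
$Y$. We can take $\kappa_v$ arbitrarily large below $\kappa_w$.
\end{lemma}

\begin{proof}
Let $B$ be the constraint of $w$. By N1 and N2 there is
$(v,q)\in Y\cap B\cap B^\circ$ with $\kappa_v$ as large as we like, and in
particular with all blocks before $w$ in $V_{\kappa_v}$. Insert $(v,B\res v,q)$.
\end{proof}

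\begin{lemma}\label{diag}
Let $A_s\in F_u$ for each stem $s\in V_{\kappa_u}$, and let $A=\triangle_sA_s$.
Then $(s,A)$ forces everything that $(s,A_s)$ forces.
\end{lemma}

\begin{proof}
Let $p\le(s,A)$. Each node $w$ of $p$ above $s$ has $s\in V_{\kappa_w}$, since
the $\FQ_\alpha$ are ordered by reverse inclusion. By N1 we may remove from the
constraints of these nodes all pairs $(v,q)$ with $s\notin V_{\kappa_v}$. The
result extends both $p$ and $(s,A_s)$.
\end{proof}

\subsection{The Prikry lemma}

\begin{lemma}\label{prikry}
For each sentence $\sigma$ of the forcing language of $\FP_u$ there is
$A_\sigma\in F_u$ with the following property. Every condition $(s,A)$ with
$A\subseteq A_\sigma$ has an extension $(s',A)$ which decides $\sigma$ and has
no blocks above $s$.
\end{lemma}

\begin{proof}
Say that a stem $s$ {\bf secures} $\sigma$ if some condition with stem $s$
forces $\sigma$. By Lemma \ref{diag} there is $A^*\in F_u$ such that
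$(s,A^*)\Vdash\sigma$ for all such $s$. Let $Z_s$ be the open set of blocks $z$
such that $s\cat z$ is a stem securing $\sigma$, and let $Y_s$ be the set of
their pairs.

\begin{claim}
If $Y_s$ is $F_u$-positive, then $s$ secures $\sigma$.
\end{claim}

Apply N3 to $Z_s$ to get $B$ and $T$, and let
\[
p\le\bigl(s,\ A^*\cap(B\cup T\cup T^+)\bigr).
\]
It suffices to find an extension of $p$ forcing $\sigma$. By Lemma \ref{add},
some $p'\le p$ has a block above $s$ whose pair $(v,q)$ is in $T$. Choose $p'$
and this block with $\kappa_v$ as small as possible.

Consider a node $w$ of $p'$ above $s$ with $\kappa_w\le\kappa_v$. By Lemma
\ref{add} and minimality, $T$ is not $F_w$-positive. This has two consequences.
First, some $D\in F_w$ is disjoint from $T$, and then $D\cap D^\circ\in F_w$ is
disjoint from $T\cup T^+$. So we can shrink the constraint of $w$ to a subset of
$B$. Second, the pair of $w$ is not in $T^+$. If $w\ne v$ then by minimality it
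is not in $T$ either, so it is in $B$.

After shrinking these finitely many constraints, $p'$ therefore extends
$(s\cat(v,B\res v,q),A^*)$. That condition forces $\sigma$, because
$(v,B\res v,q)\in Z_s$. This proves the Claim.

For each $s$ which does not secure $\sigma$, the Claim gives $A_s\in F_u$
disjoint from $Y_s$. Let $A^1=A^*\cap\triangle_sA_s$. If $s\cat z$ secures
$\sigma$ and the pair of $z$ is in $A^1$, then $s$ secures $\sigma$, since
otherwise that pair would be in $A_s\cap Y_s$. Define $A^0$ in the same way for
$\neg\sigma$, and let $A_\sigma=A^0\cap A^1$.

Given $(s,A)$ with $A\subseteq A_\sigma$, take an extension deciding $\sigma$;
by symmetry suppose that it forces $\sigma$. Write its stem as $s'\cat t$, where
$t$ consists of the blocks above $s$. Their pairs are in $A$. Removing them one
at a time from the top, we see that $s'$ secures $\sigma$. So $(s',A)$ forces
$\sigma$, and it extends $(s,A)$.
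\end{proof}

\begin{lemma}\label{small}
Let $G\subseteq\FP_u$ be generic and let the node $v$ occur in $G$. Then every
subset of $\kappa_v$ in $V[G]$ belongs to $V[G\res v]$.
\end{lemma}

\begin{proof}
We use induction on $\kappa_u$, and may assume that $v\ne u$. Let $\dot x$ name
a subset of $\kappa_v$, and let $p=(s,A)$ be a condition in which $v$ occurs.
Let $w$ be the last node of $s$, and put $\alpha=\kappa_w\ge\kappa_v$. By density
and the induction hypothesis for $w$, it suffices to extend $p$ to force
$\dot x\in V[\dot G\res w]$.

Shrink $A$ so that Lemma \ref{prikry} applies to all the sentences
``$i\in\dot x$'' for $i<\kappa_v$. For $r=(t,B)\in\FP_w$ and
$q\in\FQ_{\alpha,\kappa_u}$, write $[r,q]$ for the condition
$(t\cat(w,B,q),A)$. Thus $p=[\bar r,\bar q]$ for some $\bar r$ and $\bar q$. By
Lemma \ref{prikry}, for $i<\kappa_v$ and $r\in\FP_w$ the set
\[
\{q:[r',q]\text{ decides ``$i\in\dot x$'' for some }r'\le r\}
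\]
is dense open in $\FQ_{\alpha,\kappa_u}$. By R2, some decreasing sequence
$\langle q_\zeta:\zeta<2^\alpha\rangle$ below $\bar q$ meets all these sets.

For each $i$ we can therefore choose a maximal antichain $W_i\subseteq\FP_w$ of
conditions $r$ such that some $[r,q_\zeta]$ decides ``$i\in\dot x$''. Since
$|W_i|\le\alpha$ and $\cf(2^\alpha)>\alpha$, a single $\zeta$ works for all $i$
and all $r\in W_i$. Then $[\bar r,q_\zeta]$ forces that $\dot x$ is the set of
those $i$ for which the unique $r\in W_i\cap\dot G\res w$ satisfies
$[r,q_\zeta]\Vdash i\in\dot x$. This set is in $V[\dot G\res w]$.
\end{proof}

\section{The final model}

Fix a node $u$ at $\kappa$ as in Lemma \ref{top}.

\begin{lemma}\label{regular}
$\FP_u$ preserves the regularity of $\kappa$.
\end{lemma}

\begin{proof}
Let $\delta<\kappa$, let $\dot f$ be forced to map $\delta$ into $\kappa$, and
let $(s,A)$ be a condition. If some condition with stem $t$ decides $\dot f(i)$,
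call the value $h(t,i)$; it depends only on $t$ and $i$. By the completeness of
$F_u$ and Lemma \ref{diag}, we may shrink $A$ so that
$(t,A)\Vdash\dot f(i)=h(t,i)$ whenever $h(t,i)$ is defined. Consider the
following property of a node $v$:
\begin{quote}
$s\in V_{\kappa_v}$, $A\res v\in F_v$, and for each $i<\delta$ the conditions
$(t,B)$ with $h(t,i)$ defined and less than $\kappa_v$ are dense in $\FP_v$.
\end{quote}
The node $u$ has this property. It also has it in $M$ with respect to $j(A)$ and
$j(h)$, since these agree with $A$ and $h$ on $V_\kappa$ and $M$ computes
$\FP_u$ correctly. Moreover $(u,q)\in j(A)$ for some $q$. By elementarity there
is $(v,q)\in A$ such that $v$ has the property.

Let $p=(s\cat(v,A\res v,q),A)$, an extension of $(s,A)$. Given $p'\le p$ and
$i<\delta$, strengthen $p'\res v$ to some $(t,B)$ with $h(t,i)<\kappa_v$. In the
resulting condition, all blocks from $v$ on have their pairs in $A$ and their
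constraints included in $A$. So it extends $(t,A)$, and forces
$\dot f(i)<\kappa_v$. Hence $p$ forces that $\dot f$ is bounded by $\kappa_v$.
\end{proof}

Let $G$ be $\FP_u$-generic, and let $C$ be the set of all $\kappa_v<\kappa$ such
that $v$ occurs in $G$. If $w$ occurs in $G$ and $\emptyset\notin F_w$, then
$X_{\kappa_w}$ is $F_w$-positive, so by Lemma \ref{add} $C$ is unbounded in
$\kappa_w$. In particular $C$ is unbounded in $\kappa$. Let $\gamma=\min C$, and
let $c$ be $\Add(\omega,\gamma)$-generic over $V[G]$.

\begin{lemma}\label{final}
In $V[G][c]$ the cardinal $\kappa$ is inaccessible, and $2^\theta$ is rich for
every infinite cardinal $\theta<\kappa$.
\end{lemma}

\begin{proof}
By Lemma \ref{regular}, $\kappa$ is regular. Fix $\theta$, and let
$\beta=\kappa_w$ be the least point of $C$ above $\theta$, where $w$ occurs in
$G$. It suffices to show that $2^\theta$ is rich and at most $\beta$.

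Each subset of $\beta$ in $V[G][c]$ has an $\Add(\omega,\gamma)$-name coded by a
subset of $\beta$ in $V[G]$. By Lemma \ref{small} it therefore belongs to
$V[G\res w][c]$, and we may work in that model. Since $C\cap\beta$ is bounded in
$\beta$, we have $\emptyset\in F_w$. By density, $G\res w$ contains a condition
$(s,\emptyset)$.

\medskip\noindent Case 1: $s$ is empty. Then $\beta=\gamma$ and $V[G\res w]=V$.
In $V[c]$ we have $2^\theta=\beta$, which is rich by Facts \ref{measurable} and
\ref{cc}.

\medskip\noindent Case 2: $s$ has a last node $v$. Put $\alpha=\kappa_v$, so that
$\alpha\le\theta<\beta$. Below $(s,\emptyset)$ no block can be added above $v$,
so there $\FP_w$ is isomorphic to a cone in $\FP_v\times\FQ_{\alpha,\beta}$.
Hence
\[
V[G\res w][c]=V[H][(G\res v)\times c]
\]
for some $\FQ_{\alpha,\beta}$-generic $H$. By R3, in $V[H]$ the cardinal
$\nu=2^\theta$ is rich and at most $\beta$. In that model
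$\FP_v\times\Add(\omega,\gamma)$ has size at most $2^\alpha\le\nu$. It is also
$\alpha^+$-c.c., being the union of $\alpha$ sets of pairwise compatible
conditions. By Fact \ref{cc} it keeps $\nu$ rich, and so it also preserves the
equation $2^\theta=\nu$.
\end{proof}

\section{Conclusion}

We can now prove the main theorem of \cite{CS}, from a weaker hypothesis.

\begin{theorem}[Main Theorem]
If ZFC is consistent with the existence of two supercompact cardinals, then ZFC
is consistent with the statement that each infinite Boolean algebra $B$ contains
an irredundant set $A$ with $2^{|A|}=2^{|B|}$.
\end{theorem}

\begin{proof}
Section \ref{prep} gives a model $V$ of R1--R3. By Lemma \ref{final}, the sets
of rank less than $\kappa$ in $V[G][c]$ form a model of ZFC and $(*)$. Apply
Theorem \ref{star} in that model.
\end{proof}

Different subsets of an irredundant set generate different subalgebras. So in
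this model every infinite Boolean algebra $B$ has $2^{|B|}$ subalgebras, which
is the answer to Monk's question obtained in \cite{CS}.

\end{document}
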